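\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4}
\begin{document}

\title{Lifetime and Wavelength of Ripples in Tapped Powder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the motion of the ripples on a powder layer tapped from below, using Darcy's law and the angle of repose with no adjustable constant. A tap acts on the surface through a single length $\ell$, which we compute from the motion of the container. For ripples short compared with the depth, we close the nonlinear dynamics and solve two merging modes exactly. Regular ripple trains of any wavelength are steady, but all are unstable, with a lifetime proportional to their wavelength. The shortest wavelength that survives $n$ taps is thus proportional to $n\ell$, with an explicit coefficient depending on the angle of repose and the initial defect. It is linear in the tap amplitude for a ringing container and quadratic for a single kick. For irregular patterns we prove upper and lower bounds of the same form.
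\end{abstract}

\bigskip

Grains fine or light enough to feel the air in their pores respond to shaking quite differently from coarse sand. Faraday \cite{faraday} attributed the heaps which gather on a vibrating plate to the air drawn in beneath them, and removing the air does reduce the heaping strongly \cite{pak}. Kroll \cite{kroll} described the flight of a flat bed as that of a porous piston. Experiments \cite{thomas} and simulations \cite{gerner07} later traced the heaps to the pressure gradients acting during this flight.

For separate taps, Duran \cite{duran00} observed ripples standing at the angle of repose, with a wavelength proportional to the tap amplitude. He explained this law by assuming a nearly uniform air flux through the surface, and by conjecturing that a fixed fraction of each hill is blown away at every tap. That fraction and the thickness of the avalanching sheet enter his formula as unknown constants. Like its extension to thin films \cite{duran01}, the model describes a steady state only.

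Such patterns are also known to coarsen \cite{shinbrot}. Goh and Jacobs \cite{goh} simulated the coarsening with prescribed hopping rules and fitted growth exponents. For a shaken layer, van Gerner \emph{et al.} \cite{gerner09} reproduced it with equations for the peak positions, and found that a state with $N$ heaps lasts a time proportional to $N^{-3}$. As far as we know, no wavelength law has been derived by solving for the air flow in ripples of finite slope.

The present work gives such a derivation. We first solve the flight of a layer of arbitrary shape, Eq.~(\ref{map}). Adding avalanches leads to closed equations for the ripples, Eq.~(\ref{facet}). Their exact merging solutions give our main result, the wavelength law (\ref{law}), which replaces the formula of Ref.~\cite{duran00} and includes the dependence on the number of taps. We then show that every perturbation of a regular train grows, Eq.~(\ref{bloch}), and bound the coarsening of irregular patterns, Eqs.~(\ref{upper}) and (\ref{lower}).

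In short, the air holds the powder back when the container drops away. It does so strongly in the valleys and not at all at the crests, so each tap steepens the slopes, which then avalanche. In a deep layer this process has no length of its own, and the wavelength is set by the sum of the strokes $\ell$ received so far.

We consider a loose cohesionless powder of bulk density $\rho$, permeability $K$ and angle of repose $\theta$. It lies on an impermeable plate of altitude $Z(t)$. Its surface $z=h(x)$ has period $P$, and $\langle\cdot\rangle$ denotes the average over $x$. We use the standard two-phase description \cite{anderson,davidson} with four assumptions.
\begin{enumerate}
\item[(i)] The air, of viscosity $\eta$, is incompressible and obeys Darcy's law relative to the grains. Its weight and inertia are neglected.
\item[(ii)] There is no contact stress during flight. After landing the grains are at rest, except for surface avalanches which keep $|h_x|\le\mu=\tan\theta$.
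\item[(iii)] The gap under the layer is too thin to carry air sideways.
\item[(iv)] The displacement in one flight is small compared with the ripple size. We work to first order in this ratio.
\end{enumerate}
The numerical estimate near the end shows when the quantitative assumptions hold.

We begin with one flight, seen from the plate. The layer takes off at $t=0$, when $\ddot Z$ falls below $-g$. Let $X(t)$ be the height that a grain would then have in vacuum, so that $X(0)=0$ and $\ddot X=-g-\ddot Z$. The grain displacement $\boldsymbol\xi$ and the excess air pressure $p$ obey
\begin{equation}
\rho\,\ddot{\boldsymbol\xi}=\rho\ddot X\,\mathbf e_z-\nabla p,\qquad
\nabla\cdot\Big(\dot{\boldsymbol\xi}-\frac K\eta\nabla p\Big)=0 .
\end{equation}
The pressure vanishes at the surface. By (iii), the vertical component of the total flux in the bracket vanishes at the plate.

Put $\tau=\rho K/\eta$ and define $\Pi$ by $\rho\ddot\Pi=p$, with $\Pi=\dot\Pi=0$ at take-off. Integration in time gives $\boldsymbol\xi=X\mathbf e_z-\nabla\Pi$. It also shows that $X\mathbf e_z-\nabla(\Pi+\tau\dot\Pi)$ is divergence free and tangent to the plate. Hence $\Pi+\tau\dot\Pi=X\Phi$, where $\Phi$ is the unique solution of
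\begin{equation}
\nabla^2\Phi=0,\qquad \Phi=0\ \text{at the surface},\qquad \Phi_z=1\ \text{at the plate}.
\end{equation}
Thus $\Pi=F(t)\Phi$, with $F+\tau\dot F=X$ and $F(0)=0$. The gap is $s=X-F=\tau\dot F$. It does not depend on $x$, and it obeys Kroll's equation $\dot s+s/\tau=\dot X$ whatever the shape of the surface.

The whole layer therefore lands at the same time $T$, the first positive zero of $s$. Since $\dot F(T)=0$, it lands with a uniform vertical velocity. Since $F(T)=X(T)$, its net displacement is
\begin{equation}
\boldsymbol\xi=\ell\,(\mathbf e_z-\nabla\Phi),\qquad
\ell=X(T)=\frac1\tau\int_0^T s\,dt>0 . \label{map}
\end{equation}
We call $\ell$ the stroke. Equation (\ref{map}) is one step, backwards in time, of the Hele-Shaw law for a liquid levelling under gravity. On a layer of depth $H$ it amplifies a small undulation of wavenumber $k$ by the factor $1+\ell k\tanh kH$. If a tap causes several flights, their strokes add.

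The stroke is simple when $\tau$ is short compared with the motion of the plate. Then $s\simeq\tau\dot X$, and a flight ends when $\dot X$ returns to zero. Summing over the flights of one tap gives
\begin{equation}
\ell=\int(v-\dot Z)\,dt,\qquad v(t)=\max_{t'\le t}\,[\dot Z(t')-g(t-t')] . \label{stroke}
\end{equation}
Indeed $v-\dot Z$ equals $\dot X$ in flight and vanishes in contact. If the plate briefly reaches the speed $V$ and stops, then $v=V-gt$ up to the time $V/g$.

Suppose instead that the plate rings, $\dot Z=E(t)\cos\omega t$ with $E=Ve^{-\gamma t}$, and that $v_0\ll V\le g/\gamma$, where $v_0=2\pi g/\omega$. Since $\dot E\ge-g$, we have $v\le E$. Choosing for $t'$ the last maximum of the cosine, or $t$ itself, gives $v\ge\max(E-v_0,-E)$. So $\gamma\int v\,dt$ lies between $V-v_0[2+\ln(V/v_0)]$ and $V$, while $\int\dot Z\,dt\le\gamma V/\omega^2$ is negligible. We obtain
\begin{equation}
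\ell\simeq\frac{V^2}{2g}\quad\text{(single kick)},\qquad
\ell\simeq\frac V\gamma\quad\text{(ringing container)} . \label{two}
\end{equation}

We now turn to developed ripples, made of straight facets of slope $\pm\mu$. We take the layer to be deep, $2\pi H\gg P$, so that the bottom condition becomes $\nabla\Phi\to\mathbf e_z$ at depth, and we set $\langle h\rangle=0$. The corners lie at $x_j$, with $\epsilon_j=+1$ for a crest and $-1$ for a valley. Facet $j$ joins corners $j$ and $j+1$ and has width $L_j=x_{j+1}-x_j$.

Let $\psi$ be the harmonic conjugate of $\Phi$, fixed by $\psi-x\to0$ at depth. Then $w=\psi+i\Phi$ maps the powder onto the lower half plane. The inverse map $x+iz=f(w)$ is given by the Schwarz--Christoffel formula \cite{driscoll}
\begin{equation}
f'(w)=\prod_j\Big(1-e^{-2\pi i(w-\psi_j)/P}\Big)^{-\epsilon_j\beta},\qquad \beta=\frac{2\theta}\pi . \label{sc}
\end{equation}
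The product runs over one period. The values $\psi_j$ of $\psi$ at the corners are determined by $L_j=\cos\theta\int_{\psi_j}^{\psi_{j+1}}|f'|\,d\psi$.

The air flux through the surface is proportional to $|\nabla\Phi|=1/|f'|$, and it is far from uniform. It vanishes at the crests and has a weak, square integrable divergence in the valleys. By $\boldsymbol\xi=X\mathbf e_z-F\nabla\Phi$, the grains at a crest fly as they would in vacuum while the bulk is held down. This offers an explanation of the ejection from the apices seen in Ref.~\cite{duran00}.

Moreover, the flux increases monotonically from crest to valley on every facet. To see this, note that $\arg f'$ is bounded and harmonic, and takes its extreme values $\mp\theta$ on the descending and ascending facets. By Hopf's lemma, $\partial_\Phi\arg f'$ is negative on the former and positive on the latter. By the Cauchy--Riemann equations this derivative equals $\partial_\psi\ln|f'|$, which proves the claim.

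Write $\psi(x)$ for the value of $\psi$ along the surface, so that $\psi_x=|\nabla\Phi|/\cos\theta$. By (\ref{map}), one flight raises the surface by $\ell(1-\psi_x)$. By (iv) we may use the accumulated stroke $S=n\ell$ as a continuous time:
\begin{equation}
h_S+J_x=1-\psi_x . \label{pde}
\end{equation}
Here $J$ is the avalanche flux. As in Prigozhin's sandpile model \cite{prigozhin}, it must point downhill and vanish wherever $|h_x|<\mu$.

Let $\bar\psi(x)$ interpolate $\psi$ linearly between the corners, and take $J=\bar\psi-\psi$. The monotonicity just proved makes $\psi$ convex on descending facets and concave on ascending ones. So this $J$ points downhill everywhere and vanishes at the corners, as required. With it, $h_S=1-\bar\psi_x$ is constant on each facet, and a faceted surface stays faceted. If $y_j$ is the vertical offset of facet $j$,
\begin{equation}
\frac{dy_j}{dS}=1-\frac{\psi_{j+1}-\psi_j}{L_j},\qquad
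\frac{dx_j}{dS}=\frac{\epsilon_j}{2\mu}\,\frac{d}{dS}(y_j-y_{j-1}) . \label{facet}
\end{equation}
A facet whose width reaches zero is removed. Facet-averaged laws of this kind have been used for polygonal Hele-Shaw flows \cite{almgren,kimura}.

Equations (\ref{sc}) and (\ref{facet}) are closed and contain only $\theta$. They are unchanged when all lengths, including $S$, are multiplied by the same factor. In a regular train $\psi_{j+1}-\psi_j=L_j$ by symmetry, so a regular train of any wavelength $\Lambda$ is steady. Steadiness alone therefore cannot select a wavelength, and we must ask how long a train lasts.

Consider a train with a defect of period $2\Lambda$ that keeps its mirror symmetry. There are two such defects. In the first, which we call absorption, the mirror lines pass through the crests, and large and small heaps alternate. In the second, pairing, they pass through the valleys, and the crests approach each other in pairs. Put $b=\beta$ for absorption and $b=-\beta$ for pairing.

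Choose units with $\Lambda=\pi$. Between the mirror lines $x=0$ and $x=\pi$ there is one corner, at $x=L<\pi/2$ and $\psi=\varphi$. With $c=\cos\varphi$, Eq.~(\ref{sc}) gives
\[
L=\cos\frac{\pi b}2\int_0^\varphi\Big(\frac{\cos u-c}{\sin u}\Big)^b du
=\cos\frac{\pi b}2\int_c^1(t-c)^b(1-t^2)^{-(1+b)/2}\,dt .
\]
For $b>0$ we differentiate with respect to $c$ and use Euler's integral
\[
\int_c^1\frac{(t-c)^{b-1}(1-t)^{q-1}}{(1+t)^{b+q}}\,dt
=\frac{\Gamma(b)\Gamma(q)}{\Gamma(b+q)}\,\frac{(1-c)^{b+q-1}}{2^b(1+c)^q},\qquad q=\frac{1-b}2 .
\]
The right side is a constant times $\sin^{b-1}\varphi$, so $dL/d\varphi$ is proportional to $\sin^b\varphi$. Since $L=\pi/2$ at $\varphi=\pi/2$,
\begin{equation}
L=R\int_0^\varphi\sin^bu\,du,\qquad
R=\frac{\sqrt\pi\,\Gamma(1+b/2)}{\Gamma(1/2+b/2)} . \label{beta}
\end{equation}
Both expressions for $L$ are analytic in $b$ for $|b|<1$, so (\ref{beta}) holds for $b<0$ too.

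The two facets rise at the rates $(L-\varphi)/L$ and $(\varphi-L)/(\pi-L)$. Hence
\[
\frac{dL}{dS}=\operatorname{sgn}(b)\,\frac{\pi(L-\varphi)}{2\mu L(\pi-L)} .
\]
We measure the defect by $\chi=1-2L/\pi$, the difference of the two facet widths divided by their sum, and we put $\kappa=1-2\varphi/\pi$. Restoring the units,
\begin{equation}
\Lambda\frac{d\chi}{dS}=\frac2\mu\,\frac{Y(\chi)}{1-\chi^2},\qquad
Y=\operatorname{sgn}(b)\,(\chi-\kappa),\qquad
\chi=R\int_0^\kappa\cos^b\frac{\pi u}2\,du . \label{ode}
\end{equation}
We have $Y(0)=Y(1)=0$, $Y'(0)=|1-1/R|$, and
\[
Y''(\chi)=-\frac{\pi|b|}{2R^2}\,\sin\frac{\pi\kappa}2\,\Big(\cos\frac{\pi\kappa}2\Big)^{-2b-1} .
\]
Thus $Y$ is concave and positive on $(0,1)$, and any defect grows.

For $\theta\le45^\circ$ we have $b\ge-1/2$, so $Y''$ is also decreasing. Then $Y/\chi=\int_0^1Y'(t\chi)\,dt$ is concave, and it decreases from $Y'(0)$ to $0$. It follows that $Y'(0)\chi(1-\chi)\le Y\le Y'(0)\chi$.

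Starting from $\chi=\delta$, the train reaches $\chi=1$, which is the regular train of wavelength $2\Lambda$, after a finite stroke $\Lambda\,\mathcal T(\delta)$. By (\ref{ode}),
\begin{equation}
\mathcal T(\delta)=\frac\mu2\int_\delta^1\frac{1-\chi^2}{Y(\chi)}\,d\chi,\qquad
\ln\frac1\delta-\frac{1-\delta^2}2\ \le\ \sigma\mathcal T\ \le\ \ln\frac1\delta+1-\delta , \label{life}
\end{equation}
where
\begin{equation}
\sigma=\frac2{\tan\theta}\left|1-\frac{\Gamma(1/2\pm\theta/\pi)}{\sqrt\pi\,\Gamma(1\pm\theta/\pi)}\right| . \label{sigma}
\end{equation}
The upper sign is for absorption and the lower for pairing. At $\theta=30^\circ$ they give $\sigma=0.611$ and $\sigma=1.174$. A train with defect $\delta$ therefore survives $n$ taps if and only if its wavelength exceeds
\begin{equation}
\boxed{\ \Lambda_c=\frac{n\ell}{\mathcal T(\delta)}\simeq\frac{\sigma\,n\ell}{\ln(1/\delta)}\ } \label{law}
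\end{equation}
The first form is exact for (\ref{facet}). The second holds for small $\delta$, with the error bounded by (\ref{life}).

At a fixed number of taps, (\ref{two}) and (\ref{law}) give a wavelength proportional to the amplitude $V$ for a ringing container, which is the form of the law observed in Ref.~\cite{duran00}. For a single kick they give $\Lambda_c\propto V^2$. In both cases, doubling the number of taps has the same effect as doubling the stroke.

The instability is not confined to these two defects. To treat a general small perturbation, take $\Lambda=2\pi$. The regular train then has $\psi_j=j\pi$, crests at even $j$, and $|f'|=|\cot(\psi/2)|^\beta$. Let $y_j$ be the small offsets of the facets, $a_j=(y_{j-1}+y_j)/2$ the changes in altitude of the corners, and $Q_j=x_j-\psi_j$. To first order, (\ref{facet}) gives
\begin{equation}
2\pi\,\frac{da_j}{dS}=Q_{j+1}-Q_{j-1} . \label{lin}
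\end{equation}

Translations do not change $Q_j$. In computing it we may therefore suppose that corner $j$ has not moved, so that $y_{j-1}=y_j=0$. Let $f_1$ be the first variation of $f$ at fixed $w$. The function $\Omega=f_1/f'$ is analytic, with at most integrable singularities at the corners, and $\operatorname{Re}\Omega\to0$ at depth. On facet $m$ the normal displacement is $|f'|\operatorname{Im}\Omega=y_m\cos\theta$. At the fixed corner, $\Omega$ equals minus the shift of $\psi_j$, which is $Q_j$. Schwarz's formula $Q_j=-\pi^{-1}\int\operatorname{Im}\Omega(\psi)\,d\psi/(\psi-j\pi)$ then reads
\[
Q_j=-\sum_{m\ge1}B_m\,(y_{j+m}-y_{j-1-m}),\qquad
B_m=\frac{\cos\theta}\pi\int_0^\pi\frac{\tan^{\epsilon\beta}(u/2)}{m\pi+u}\,du ,
\]
with $\epsilon=\epsilon_{j+m}$. Introduce the positive quantities
\[
W_\epsilon(r)=\frac{\cos\theta}\pi\int_0^\pi\tan^{\epsilon\beta}\Big(\frac u2\Big)\frac{\sinh r(\pi-u)}{\sinh\pi r}\,du,\qquad
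G_\epsilon(m)=\int_0^\infty e^{-\pi mr}\,W_\epsilon(r)\,dr .
\]
The identity $\sinh r(\pi-u)+e^{-\pi r}\sinh ru=e^{-ru}\sinh\pi r$ shows that $B_m=G_\epsilon(m)+G_{-\epsilon}(m+1)$. Since $G_\epsilon(m)\to0$, summation by parts gives
\[
Q_j=-2\sum_{m\ge1}G_{\epsilon_{j+m}}(m)\,(a_{j+m}-a_{j-m}) .
\]
This expression is invariant under translations, so it holds at every corner.

Apart from a translation, a periodic perturbation is a sum of modes $a_j=\alpha_{\epsilon_j}e^{i\pi\nu j}$ with $0<\nu<1$. We insert such a mode in (\ref{lin}) and sum the geometric series over odd and even $m$ separately. The result is
\begin{equation}
\frac d{dS}\begin{pmatrix}\alpha_+\\ \alpha_-\end{pmatrix}
=\frac{2\sin^2\pi\nu}{\pi}
\begin{pmatrix}C_+&D_-\cos\pi\nu\\ D_+\cos\pi\nu&C_-\end{pmatrix}
\begin{pmatrix}\alpha_+\\ \alpha_-\end{pmatrix}, \label{bloch}
\end{equation}
where
\[
C_\epsilon=\int_0^\infty\frac{W_\epsilon(r)\cosh\pi r}{\cosh^2\pi r-\cos^2\pi\nu}\,dr,\qquad
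D_\epsilon=\int_0^\infty\frac{W_\epsilon(r)}{\cosh^2\pi r-\cos^2\pi\nu}\,dr .
\]
Since $C_\epsilon>D_\epsilon>0$, the trace and determinant are positive and the discriminant is nonnegative. Both growth rates are thus real and positive for every $\nu$ and every angle of repose. By scaling they are proportional to $1/\Lambda$.

As a check, at $\nu=1/2$ the matrix is diagonal, with rates
\[
\frac{\cos\theta}{\pi^2}\int_0^\pi\tan^{\pm\beta}\Big(\frac u2\Big)\tan\frac{\pi-u}4\,du=\frac{\sigma}{2\pi} .
\]
The left side reduces to Beta functions, and reproduces (\ref{sigma}) by an independent route.

Real patterns are irregular, so we next give two bounds valid for any faceted surface. The first limits the speed of coarsening. The function $1/f'$ is analytic and periodic and tends to $1$ at depth, so $\int_0^P d\psi/f'=P$. The real part of this identity, a form of Rellich's, is $\cos\theta\int|\nabla\Phi|\,d\psi=P$. Equivalently $\langle\psi_x^2\rangle=1/\cos^2\theta$. Since $\langle\psi_x\rangle=1$, we get $\langle(1-\psi_x)^2\rangle=\mu^2$.

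Now $h_S$ is the facet average of $1-\psi_x$, so $\langle h_S^2\rangle\le\mu^2$. The r.m.s.\ height therefore grows by at most $\mu S$ from its initial value $h_0$. A facet of width $L$ contributes at least $\mu^2L^3/12$ to $\int h^2dx$. Hence
\begin{equation}
\bar\Lambda\equiv2\Big(\frac1P\sum_jL_j^3\Big)^{1/2}\le4\sqrt3\,\Big(n\ell+\frac{h_0}\mu\Big) . \label{upper}
\end{equation}
The mean wavelength $\bar\Lambda$ defined here equals $\Lambda$ for a regular train.

The second bound forces coarsening. It uses one of Richardson's moments \cite{richardson},
\[
M=\frac1{kP}\int_0^Pe^{-ik\zeta}\,dx,\qquad \zeta=x+ih(x),\qquad k=\frac{2\pi}P .
\]
A weak undulation $a\cos kx$ gives $M\simeq a/2$. We have $\int_0^Pe^{-ikf(w)}dw=0$, as is seen by moving the contour to great depth. Equation (\ref{pde}) and an integration by parts then give
\[
\frac{dM}{dS}=kM+\frac1P\int J\,d\big(e^{-ik\zeta}\big) .
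\]
The slope constraint and $\langle h\rangle=0$ imply $h\le\mu P/4$. So $e^{kh}\le B\equiv e^{\pi\mu/2}$ and $|M|\le B/k$. Let $\lambda$ be the largest facet width. As $\psi$ is increasing and convex or concave on each facet,
\[
\int|J|\,dx\le\frac12\sum_jL_j(\psi_{j+1}-\psi_j)\le\frac{\lambda P}2,
\qquad\text{so}\qquad
\Big|\frac{dM}{dS}-kM\Big|\le\frac{kB\lambda}{2\cos\theta} .
\]

Write $|M(0)|=\delta_PP>0$. As long as $\lambda\le\delta_PP\cos\theta/B$, integration gives $|M|>\frac12\delta_PPe^{kS}$. This contradicts $|M|\le B/k$ once $S$ reaches $S_*=(P/2\pi)\ln(B/\pi\delta_P)$. Therefore
\begin{equation}
\max_{S\le S_*}\lambda>\frac{\delta_PP\cos\theta}B=\frac{2\pi\delta_P\cos\theta}{B\ln(B/\pi\delta_P)}\;S_* . \label{lower}
\end{equation}
However fine the initial ripples, a long undulation forces facets of a width proportional to the stroke. The coefficient depends only on $\theta$ and on the relative size $\delta_P$ of the undulation.

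Some numbers show the range of the theory. Take light hollow beads, a kind of powder also used in Ref.~\cite{duran00}, with diameter $100\,\mu$m, porosity $0.4$, $\rho=150\,$kg/m$^3$ and $K\simeq10^{-11}$m$^2$. Let $H=12.5\,$mm, and apply single kicks with $V=0.1\,$m/s. Then $\tau\simeq0.08\,$ms and the flight lasts $10\,$ms. The pressure diffusion time $0.4\,\eta H^2/(Kp_{\rm atm})$ is about $1\,$ms, which supports (i). The gap is about $V\tau\simeq8\,\mu$m, and its conductance $s^3/12$ is less than a thousandth of $KH$, which supports (iii).

The stroke is $0.51\,$mm. After twenty taps, with $\theta=30^\circ$ and a pairing defect $\delta=0.1$, Eqs.~(\ref{life}) and (\ref{law}) place $\Lambda_c$ between $3.7$ and $6.6\,$mm. The ratio $\ell/\Lambda_c$ is about $0.1$ and decreases as $1/n$. For $10\,\mu$m glass beads in the same depth, the diffusion time is about $0.1\,$s and (i) fails. For that powder the comparison with Ref.~\cite{duran00} is only qualitative.

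The same ingredients also answer a question about blown powder. Ref.~\cite{duran00} proposed that a corrugated surface resists an upward air flow better than a flat one. Let air be blown steadily at mean speed $U$ through a layer at rest. The surface is an isobar, so the air pushes along its normal. Where the inclination is $\vartheta$ and the outgoing flux is $U_n$, Coulomb's criterion with seepage \cite{iverson} requires $|\sin\vartheta|\le\mu(\cos\vartheta-U_n/g\tau)$. Integrating along one period of the surface gives
\begin{equation}
\frac U{g\tau}\le1-\frac{\langle|h_x|\rangle}\mu .
\end{equation}
For a cohesionless continuum the flat surface is thus the most resistant of all, and a train at the angle of repose withstands no steady flow. We have not treated air pulses.

Several questions remain open. Scale invariance suggests that the mean wavelength of a random pattern tends to a constant times $n\ell$. We have proved only the law (\ref{law}) for the two merging modes, the instability of all modes, and the bounds (\ref{upper}) and (\ref{lower}). Our ripples are straight ridges in a deep layer. Lifetimes here scale as $N^{-1}$ in a box of given width, and the exponent of Ref.~\cite{gerner09} requires a second length, such as the depth. Finally, in this model the pattern depends on the taps only through their total stroke. The arrest reported in Ref.~\cite{duran00} can then only be a slowing down, and the dependence on the order of the taps noted there needs effects that we have left out. Recording the wavelength over a few hundred taps, together with $Z(t)$, would test Eqs.~(\ref{stroke}) and (\ref{law}) directly.

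\begin{thebibliography}{99}
\bibitem{faraday} M. Faraday, Philos. Trans. R. Soc. London \textbf{121}, 299 (1831).
\bibitem{pak} H. K. Pak, E. Van Doorn and R. P. Behringer, Phys. Rev. Lett. \textbf{74}, 4643 (1995).
\bibitem{kroll} W. Kroll, Forsch. Geb. Ingenieurwes. \textbf{20}, 2 (1954).
\bibitem{thomas} B. Thomas and A. M. Squires, Phys. Rev. Lett. \textbf{81}, 574 (1998).
\bibitem{gerner07} H. J. van Gerner, M. A. van der Hoef, D. van der Meer and K. van der Weele, Phys. Rev. E \textbf{76}, 051305 (2007).
\bibitem{duran00} J. Duran, Phys. Rev. Lett. \textbf{84}, 5126 (2000); arXiv:cond-mat/9912036.
\bibitem{duran01} J. Duran, Phys. Rev. Lett. \textbf{87}, 254301 (2001).
\bibitem{shinbrot} T. Shinbrot, Granular Matter \textbf{1}, 145 (1998).
\bibitem{goh} Y. K. Goh and R. L. Jacobs, arXiv:cond-mat/0208118 (2002).
\bibitem{gerner09} H. J. van Gerner, G. A. Caballero-Robledo, D. van der Meer, K. van der Weele and M. A. van der Hoef, Phys. Rev. Lett. \textbf{103}, 028001 (2009).
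\bibitem{anderson} T. B. Anderson and R. Jackson, Ind. Eng. Chem. Fundam. \textbf{6}, 527 (1967).
\bibitem{davidson} J. F. Davidson and D. Harrison, \emph{Fluidised Particles}, Cambridge University Press, 1963.
\bibitem{driscoll} T. A. Driscoll and L. N. Trefethen, \emph{Schwarz--Christoffel Mapping}, Cambridge University Press, 2002.
\bibitem{prigozhin} L. Prigozhin, Eur. J. Appl. Math. \textbf{7}, 225 (1996).
\bibitem{almgren} R. Almgren, SIAM J. Appl. Math. \textbf{55}, 1511 (1995).
\bibitem{kimura} M. Kimura, D. Tagami and S. Yazaki, Interfaces Free Bound. \textbf{15}, 77 (2013).
\bibitem{richardson} S. Richardson, J. Fluid Mech. \textbf{56}, 609 (1972).
\bibitem{iverson} R. M. Iverson and J. J. Major, Water Resour. Res. \textbf{22}, 1543 (1986).
\end{thebibliography}

\end{document}
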